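# Floquet–Magnus convergence and heating for unbounded Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet–Magnus expansion of an unbounded Hamiltonian is known to be well defined and asymptotic at every order. We determine when it converges, and what its divergence means, for the quasi-energy series of an isolated level of a semibounded, periodically driven Hamiltonian. The series converges if and only if the level does not heat at any sufficiently high driving frequency. More precisely, the growth of the coefficients bounds the heating time from below at every high frequency and, when the series diverges, from above along a sequence of frequencies. In particular, the series is of Gevrey order $s$ if and only if the heating time is at least $\exp(c|\omega|^{1/s})$. The drive need not be small, and the rest of the spectrum is arbitrary. The proof combines a positivity property of the coefficients with a dispersion relation in the complex frequency plane. As applications, we prove divergence and heating for localised drives of Schrödinger operators at every coupling, and for the quartic and Kerr oscillators at almost every coupling, and we find the exact heating exponent on the torus.

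## 1 Introduction

A quantum system driven at a high frequency $\omega$ behaves for a long time as if its Hamiltonian were static. The Floquet–Magnus (FM) expansion computes this effective Hamiltonian as a power series in $1/\omega$ [3, 5]. Every use of it raises two questions: whether the series converges, and for how long its truncations can be trusted.

For bounded Hamiltonians the series converges once $\omega$ is large compared with the norm [3]. For lattice systems with bounded local interactions, a suitable truncation is almost conserved for exponentially long times [1, 13]. Such bounds go back to Neishtadt's averaging theorem [18], which has also been extended to Hamiltonian evolution equations [16]. For unbounded Hamiltonians, Burgarth, Hillier, Lonigro and Richter [6], building on [8], showed that the FM coefficients are defined on smooth vectors and that each truncation is accurate to the expected order over a fixed number of periods; see also [15]. They leave convergence open. All these results start from estimates on the Hamiltonian and deduce that the expansion is accurate.

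In the physics literature, divergence is regarded as the signature of heating [5, 7]. Mori [17] illustrated this in Friedrichs models, where a bound state predicted by the expansion can turn into a resonance. Haga [10], however, found numerically that the FM series of a driven quartic oscillator diverges although its energy stays bounded, and suggested infinitely many narrow resonances as the cause. To our knowledge, no general theorem deduces energy absorption from divergence, or convergence from the absence of absorption.

We prove such a theorem. Take an isolated simple eigenvalue of the averaged Hamiltonian. The FM expansion assigns to it a quasi-energy series $\sum_l E_l\omega^{-l}$. Let $R_l$ be the largest of the numbers $1$ and $|E_k|^{1/k}$, $k\le l$. Let $\tau(\omega)$ be the longest time for which a state near this level can avoid absorbing a fixed fraction of a drive quantum. We show that, whenever $R_l$ is large,
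$$
\tau(\omega)\ge\Big(\frac{|\omega|}{CR_l}\Big)^{\kappa l}\ \text{ for every }|\omega|\ge CR_l,\qquad
\tau(\omega)<\Big(\frac{C|\omega|}{R_l}\Big)^{l+1}\ \text{ for some }|\omega|\ge \frac{R_l}{C}.
$$
Hence convergence is equivalent to the absence of heating at *all* high frequencies. In the divergent case, the smallest term of the series governs the heating time at the worst frequencies. This is consistent with Haga's observations, since those frequencies may be rare.

The first inequality needs a bound on the Floquet mode in terms of the scalar coefficients $E_l$ alone. We obtain it from the algebra behind Wigner's $2n+1$ rule [24], which in this problem has a positive leading term. Passing from an approximate mode to a long lifetime is in the spirit of Kato's spectral concentration [12, Ch. VIII]. The second inequality is a converse of such stability results. We show that a trajectory which stays cold for a time $\tau$ allows the quasi-energy to be continued holomorphically to within a distance $C/\tau$ of the real frequency axis. A dispersion relation, of the kind used by Simon and by Bender and Wu for the anharmonic oscillator [23, 2], then bounds the coefficients.

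The scope of the result is as follows. Heating means reaching a mean energy proportional to $|\omega|$, and not unbounded growth. The constants depend on the system, so we claim nothing about the thermodynamic limit. The drive is of lower order than the averaged Hamiltonian, which excludes the interaction-picture Rabi model of [6]. Finally, the criterion concerns one level at a time; Remark 2.3 gives its consequence for the operator series.

Section 2 states the assumptions and the results. Section 3 studies the formal series. Sections 4 and 5 prove the two inequalities, Section 6 derives their consequences, and Section 7 treats examples.

## 2 Main results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalised measure, and let $H(\theta)=H_0+W(\theta)$, $\theta\in\mathbb T$, act on a separable Hilbert space $\mathcal H$. At frequency $\omega\in\mathbb R\setminus\{0\}$, the Hamiltonian at time $t$ is $H(\omega t)$. Negative frequencies run the protocol backwards; for an even drive they give nothing new. We write $\varepsilon=1/\omega$.

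### 2.1 General setting

**List of properties A.**

- **A.1.** $H_0$ is self-adjoint and bounded below, and $0$ is an isolated simple eigenvalue, with normalised eigenvector $\varphi$. We fix $\Lambda=(H_0+b)^{1/2}$, with $b$ so large that $\Lambda\ge1$.
- **A.2.** For some $\alpha\in[0,1)$, each $W(\theta)$ is symmetric on $\mathcal D(\Lambda^{2\alpha})$, and $\theta\mapsto W(\theta)\Lambda^{-2\alpha}$ is a norm-$C^1$ family of bounded operators with mean zero.
- **A.3.** For every $m$ there is $m'$ such that $\Lambda^mW(\theta)\Lambda^{-m'}$ is bounded and strongly continuous in $\theta$.

These properties are assumed throughout. Placing the eigenvalue at $0$ is a normalisation, and $\varphi$ need not be the ground state. By the Kato–Rellich theorem, $H(\theta)$ is self-adjoint on $\mathcal D(H_0)$. By Kato's theorem on evolution equations [20, Ch. 5], there is a unitary propagator $U_\omega(t,t_0)$. For $\psi\in\mathcal D(H_0)$, the function $U_\omega(t,t_0)\psi$ is continuous in $\mathcal D(H_0)$, is $C^1$ in $\mathcal H$, and solves the Schrödinger equation.

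As in [6], Property A.3 makes the FM series $H_{\rm FM}(\varepsilon)=H_0+\sum_{l\ge1}\varepsilon^lH^{[l]}$ a formal series of operators on $\mathcal C^\infty(H_0)=\bigcap_m\mathcal D(H_0^m)$. It is characterised by the requirement that $\exp(-2\pi i\varepsilon H_{\rm FM})$ be the Dyson series over one period.

**Definition 2.1.** The *quasi-energy series* $E(\varepsilon)=\sum_{l\ge1}E_l\varepsilon^l$ is the formal eigenvalue of $H_{\rm FM}(\varepsilon)$ issuing from $\varphi$. We put
$$R_l=\max\{1,|E_1|,|E_2|^{1/2},\dots,|E_l|^{1/l}\}.$$

The series has a positive radius of convergence exactly when $R_l$ is bounded; we then say that it converges. It is of Gevrey order $s>0$, meaning $|E_l|\le C^l\,l!^s$, exactly when $R_l=O(l^s)$. The accompanying formal Floquet mode $\Phi(\varepsilon)=\varphi+\sum_{n\ge1}\varepsilon^n\Phi_n(\theta)$ is constructed in Section 3. We denote the truncations at order $n$, evaluated at $\varepsilon=1/\omega$, by $E^{(n)}$ and $\Phi^{(n)}$.

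**Definition 2.2.** Fix $\eta>0$. The *heating time* $\tau(\omega)\in[0,\infty]$ is the supremum of all $\tau\ge0$ for which there are a time $t_0$ and a unit vector $\psi\in\mathcal D(H_0)$ with
$$|\langle\varphi,\psi\rangle|\ge\tfrac12,\qquad \|\Lambda U_\omega(t,t_0)\psi\|^2\le\eta|\omega|\quad\text{for }t_0\le t\le t_0+\tau .$$
It is $0$ if there is no such $\tau$. We say that the level *heats* at frequency $\omega$ if $\tau(\omega)<\infty$.

An upper bound on $\tau(\omega)$ therefore applies to every such initial state, including $\varphi$, and to every initial phase of the drive.

### 2.2 Coefficients and heating times

**Theorem 1** (see Propositions 4.2 and 5.7)**.** *There are $\eta_0>0$ and $\kappa=\kappa(\alpha)>0$ with the following property. For each $\eta\in(0,\eta_0]$ there is $C$ such that, for every $l\ge1$:*

*(i) $\tau(\omega)\ge(|\omega|/CR_l)^{\kappa l}$ for all $|\omega|\ge CR_l$;*

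*(ii) if $R_l\ge C$, there is a frequency with $|\omega|\ge R_l/C$ and $\tau(\omega)<(C|\omega|/R_l)^{l+1}$.*

From now on $\eta\in(0,\eta_0]$ is fixed, and $C$ may be enlarged. Over a similar time span, the truncated series describes the evolution itself. No self-adjoint extension of a truncated FM Hamiltonian is involved.

**Theorem 2** (see Proposition 4.2)**.** *Let $n\ge1$ and $q=CR_{2n}/|\omega|\le1$. Then $\sup_\theta\|\Phi^{(n)}(\theta)-\varphi\|\le q$, and*
$$\big\|U_\omega(t,t')\Phi^{(n)}(\omega t')-e^{-iE^{(n)}(t-t')}\Phi^{(n)}(\omega t)\big\|\le Cq^{n/4}\qquad\text{whenever }|\omega(t-t')|\le q^{-\kappa n}.$$

Theorem 1 yields the convergence criterion and its quantitative forms.

**Theorem 3** (see Section 6.1)**.**

*(i) The quasi-energy series converges if and only if $\tau(\omega)=\infty$ for all sufficiently large $|\omega|$. In that case the mode series converges too, and $e^{-iEt}\Phi(\omega t)$ is an exact solution of bounded energy for all large $|\omega|$.*

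*(ii) For $s>0$, put $L=\limsup_l R_l/l^s\in[0,\infty]$. Then*
$$\kappa\,(CL)^{-1/s}\le\liminf_{|\omega|\to\infty}\frac{\log\tau(\omega)}{|\omega|^{1/s}}\le s\,(C/L)^{1/s}.$$
*In particular, the series is of Gevrey order $s$ if and only if $\tau(\omega)\ge\exp(c|\omega|^{1/s})$ for some $c>0$ and all large $|\omega|$.*

*(iii) Let $\mu(\omega)=\inf_{l\ge1}(R_l/|\omega|)^l$ be the smallest term of the majorant series. Then $\tau(\omega)\ge\mu(\omega/C)^{-\kappa}$ for all large $|\omega|$. If the series diverges, then $\tau(\omega)\le\mu(C\omega)^{-2}$ along a sequence $|\omega|\to\infty$.*

**Remark 2.3.** If $H_{\rm FM}(\varepsilon)$ converges for some $\varepsilon\neq0$ in the norm of bounded operators from $\mathcal D(H_0)$ to $\mathcal H$, then $E(\varepsilon)$ converges by analytic perturbation theory [12, Ch. VII]. So a single level that heats at arbitrarily high frequencies rules out such convergence of the operator series.

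**Remark 2.4.** Suppose that the lowest $r$ eigenvalues of $H_0$, counted with multiplicity, are isolated from the rest of the spectrum. They define a simple ground state on the exterior power $\bigwedge^r\mathcal H$, to which the theorems apply. This covers degenerate ground levels.

### 2.3 Dependence on the coupling

Replace $W$ by $gW$, $g\in\mathbb R$, and let $w_k$ be the Fourier coefficients of $W(\theta)\varphi$. The numbers $\|H_0^nw_k\|^2$ are moments of the spectral measures that appear in Fermi's golden rule. The rule is a weak-coupling approximation, but it limits the heating time at almost every coupling, however large.

**Theorem 4** (see Section 6.2)**.** *Let $s\ge0$, $k\ne0$ and $\ell=\limsup_n n^{-s}\|H_0^nw_k\|^{1/n}$. If $\ell=\infty$, then $\limsup_lR_l(g)/l^s=\infty$ for almost every $g$. If $\ell>0$, then $\limsup_lR_l(g)/l^s>0$ for almost every $g$.*

*In particular, suppose that some $w_k$ has unbounded spectral support for $H_0$. Then, for almost every $g$, the series diverges and the level heats at arbitrarily high frequencies.*

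## 3 The quasi-energy series

We work in the extended space $\mathcal K=L^2(\mathbb T;\mathcal H)$ [22, 11] and identify $\mathcal H$ with the constant functions. Inner products are antilinear in the first argument. We use the following notation.

- $D=-i\partial_\theta$, and $A$ is multiplication by $H(\theta)$.
- $P$ is the mean over $\theta$, $Q=1-P$, and $D^{-1}$ is the inverse of $D$ on the range of $Q$.
- $w=W\varphi$, which has mean zero.
- $\gamma=\min\{1,\operatorname{dist}(0,\operatorname{spec}H_0\setminus\{0\})\}$.
- For $|z|\le\gamma/2$, $S_z$ is the inverse of $H_0-z$ on $\mathcal H\ominus\mathbb C\varphi$, extended by zero.

Constants $C,c>0$ may change from line to line. Unless stated otherwise, they do not depend on $\omega$ or on the order of the expansion. Property A.2, symmetry and interpolation give
$$|\langle f,Wh\rangle|+|\langle f,W'h\rangle|\le C\|\Lambda^\alpha f\|\|\Lambda^\alpha h\|,\qquad\|S_z\Lambda^2\|+\|S_zW(\theta)\|\le C,\tag{3.1}$$
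$$|\langle f,Ah\rangle|\le C\|\Lambda f\|\|\Lambda h\|,\qquad\langle f,Af\rangle\ge\tfrac12\|\Lambda f\|^2-C\|f\|^2.\tag{3.2}$$

### 3.1 The recursion

The function $e^{-iEt}\Phi(\omega t)$ solves the Schrödinger equation exactly when $(\omega D+A-E)\Phi=0$. As in [9], we solve this equation in formal series:
$$\mathcal L\,\Phi(\varepsilon)=0,\qquad\mathcal L=D+\varepsilon A-\varepsilon E(\varepsilon),\qquad\Phi_0=\varphi,\quad\langle\varphi,\Phi_n\rangle=0\ \ (n\ge1).$$
Comparing powers of $\varepsilon$ gives
$$D\Phi_{n+1}+A\Phi_n=\sum_{k=0}^nE_k\Phi_{n-k}.\tag{3.3}$$
Applying $P$ and $Q$, we find $E_0=0$ and, for $n\ge1$,
$$
\begin{aligned}
Q\Phi_n&=-D^{-1}Q\Big(A\Phi_{n-1}-\sum_{k=1}^{n-1}E_k\Phi_{n-1-k}\Big),\qquad E_n=\langle w,Q\Phi_n\rangle,\\
P\Phi_n&=-S_0\Big(PWQ\Phi_n-\sum_{k=1}^{n-1}E_kP\Phi_{n-k}\Big).
\end{aligned}\tag{3.4}
$$
By A.3, this determines $\Phi_n\in C^1(\mathbb T;\mathcal C^\infty(H_0))$ uniquely.

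The series $e^{-i\varepsilon E\theta}\Phi(\theta)$ solves $i\partial_\theta\psi=\varepsilon H(\theta)\psi$. Hence the Dyson series over one period multiplies the value of $\Phi$ at $\theta=0$ by $e^{-2\pi i\varepsilon E}$. Taking the formal logarithm shows that $E(\varepsilon)$ is the series of Definition 2.1.

**Lemma 3.1.** *The $E_n$ are real, and for all $n\ge0$,*
$$\langle\Phi_n,A\Phi_n\rangle=\sum_{0\le i,j\le n}E_{2n-i-j}\langle\Phi_i,\Phi_j\rangle,\qquad\sum_{i+j=n}\langle\Phi_i,W'\Phi_j\rangle=0.\tag{3.5}$$

*Proof.* Treat $\varepsilon$ as a real indeterminate. The identity $\varepsilon E\langle\Phi,\Phi\rangle=\langle\Phi,(D+\varepsilon A)\Phi\rangle$ shows that $E$ is real, so $\mathcal L$ is symmetric. Write $\Phi=\Phi^{(n)}+\varepsilon^{n+1}X$. Since $\mathcal L\Phi=0$,
$$\langle\Phi^{(n)},\mathcal L\Phi^{(n)}\rangle=\varepsilon^{2n+2}\langle X,\mathcal LX\rangle.$$
The coefficient of $\varepsilon^{2n+1}$ on the left therefore vanishes. The term containing $D$ has degree at most $2n$, so this is the first identity. For the second, integration by parts in $\theta$ gives
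$$0=\langle D\Phi,\mathcal L\Phi\rangle-\langle\mathcal L\Phi,D\Phi\rangle=-i\varepsilon\langle\Phi,W'\Phi\rangle.\qquad\square$$

### 3.2 The quasi-energy controls the mode

The left side of the first identity in (3.5) is, up to a lower-order term, the energy norm of $\Phi_n$. This prevents cancellations from making the $E_l$ small while the mode coefficients are large.

**Proposition 3.2.** *There is $B\ge2$ such that*
$$\|\Lambda\Phi_j\|\le(BR_{2n})^j,\qquad\sup_\theta\|\Phi_j(\theta)\|\le C(BR_{2n})^j\qquad(1\le j\le n).$$
*If $W$ is replaced by $gW$, then $B$ can be chosen uniformly for bounded $g$.*

*Proof.* Put $R=R_{2n}$ and $M=BR$. Assume the first bound for all positive indices below $j$, and set $\beta=\|\Lambda\Phi_j\|/M^j$. In this proof $C$ is independent of $B$. By (3.2) and (3.3),
$$\|Q\Phi_j\|^2=\langle D^{-1}Q\Phi_j,D\Phi_j\rangle\le\|\Lambda\Phi_j\|\Big(C\|\Lambda\Phi_{j-1}\|+\sum_{k=1}^{j-1}R^kM^{j-1-k}\Big)\le\frac{C\beta}{B}M^{2j}.$$
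By (3.1) and (3.4), $\|P\Phi_j\|\le C\|Q\Phi_j\|+CM^j/B$. Thus $\|\Phi_j\|^2\le C(1+\beta)M^{2j}/B$.

Now use the first identity in (3.5), with $j$ in place of $n$. The term with both indices equal to $j$ vanishes because $E_0=0$. Each other term contains $\Phi_j$ at most once, so
$$\langle\Phi_j,A\Phi_j\rangle\le(1+\beta)\sum_{k=1}^{2j}(k+1)R^kM^{2j-k}\le\frac{C(1+\beta)}{B}M^{2j}.$$
With (3.2), we obtain $\beta^2\le C(1+\beta)/B$. For large $B$ this forces $\beta\le1$, which closes the induction. The constants used are uniform for bounded $g$.

Finally, (3.3) gives $\|\Lambda^{-1}D\Phi_j\|\le CM^{j-1}$, and
$$\sup_\theta\|\Phi_j(\theta)\|^2\le\|\Phi_j\|^2+4\pi\|\Lambda\Phi_j\|\|\Lambda^{-1}D\Phi_j\|.\qquad\square$$

By (3.3), the truncations have the residual
$$\rho_n:=(\omega D+A-E^{(n)})\Phi^{(n)}=\varepsilon^nA\Phi_n-\sum_{j,k\le n,\ j+k\ge n}\varepsilon^{j+k}E_k\Phi_j.\tag{3.6}$$
This formula also holds for complex $\omega$.

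## 4 From the coefficients to long-time stability

In this section $\omega$ is real and $p=1/(2-2\alpha)$.

**Lemma 4.1.** *For $\psi\in\mathcal D(\Lambda)$, we have $\|\Lambda U_\omega(t,t_0)\psi\|\le C(1+|\omega(t-t_0)|)^p\|\Lambda\psi\|$.*

*Proof.* By density, assume $\psi\in\mathcal D(H_0)$, and let $\psi(t)$ be the solution. For a large constant $b'$, the quantity $Y(t)=\langle\psi(t),(H(\omega t)+b')\psi(t)\rangle$ is comparable to $\|\Lambda\psi(t)\|^2$. It satisfies
$$\dot Y=\omega\langle\psi(t),W'(\omega t)\psi(t)\rangle.\tag{4.1}$$
By (3.1) and interpolation, $|\dot Y|\le C|\omega|Y^\alpha\|\psi\|^{2-2\alpha}$. Integrating the resulting bound for the derivative of $Y^{1-\alpha}$ proves the claim. $\square$

**Proposition 4.2.** *Let $\kappa_1=(1-\alpha)/(8p+4)$, $n\ge1$, $q=BR_{2n}/|\omega|\le1/8$ and $N=q^{-\kappa_1n}$. There is $t_0$ with $\|\Phi^{(n)}(\omega t_0)-\varphi\|\le2q$ such that $\psi(t)=U_\omega(t,t_0)\Phi^{(n)}(\omega t_0)$ satisfies*
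$$\|\psi(t)-e^{-iE^{(n)}(t-t_0)}\Phi^{(n)}(\omega t)\|\le Cq^{n/4},\qquad\|\Lambda\psi(t)\|\le C\qquad\text{for }|\omega(t-t_0)|\le N+2\pi.$$

*Proof.* Proposition 3.2 and (3.6) give, in the norm of $\mathcal K$,
$$\|\Lambda(\Phi^{(n)}-\varphi)\|\le2q,\qquad\|\Lambda^{-1}\rho_n\|\le Cq^n.$$
Choose $t_0$ with $\|\Lambda(\Phi^{(n)}(\omega t_0)-\varphi)\|\le2q$. Put $\Psi(t)=e^{-iE^{(n)}(t-t_0)}\Phi^{(n)}(\omega t)$ and $r=\psi-\Psi$. Let $J=\{\theta\in\mathbb R:|\theta-\omega t_0|\le N+2\pi\}$ and
$$f(\theta)=\|\Lambda\psi(\theta/\omega)\|+\|\Lambda\Phi^{(n)}(\theta)\|\ge\tfrac34.$$
Lemma 4.1 and periodicity give
$$\int_Jf^2\,d\theta\le CN^{2p+1},\qquad\int_J\|\Lambda^{-1}\rho_n(\theta)\|^2d\theta\le CNq^{2n}.$$
We have $r(t_0)=0$ and $|\frac{d}{dt}\|r\|^2|\le2|\langle r,\rho_n(\omega t)\rangle|$. Hence, for $\omega t\in J$,
$$\|r(t)\|^2\le\frac2{|\omega|}\int_Jf\,\|\Lambda^{-1}\rho_n\|\,d\theta\le CN^{p+1}q^n\le Cq^{n/2}.$$

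To bound the energy, we integrate (4.1) and replace $\psi$ by $\Psi$. By (3.1) and interpolation, this changes $\langle\psi,W'\psi\rangle$ by at most $C\|r\|^{1-\alpha}f^{1+\alpha}\le Cq^{(1-\alpha)n/4}f^2$. The integral of this error over $J$ is at most $CN^{2p+1}q^{(1-\alpha)n/4}=C$.

It remains to integrate the periodic function $\langle\Phi^{(n)}(\theta),W'(\theta)\Phi^{(n)}(\theta)\rangle$ over a subinterval of $J$. Its $L^1(\mathbb T)$ norm is at most $C$. By the second identity in (3.5), its mean is
$$\sum_{i,j\le n,\ i+j>n}\varepsilon^{i+j}\langle\Phi_i,W'\Phi_j\rangle,$$
which is bounded by $Cnq^{n+1}\le Cq^{n/2}$. The integral is thus at most $C+CNq^{n/2}\le C$, and $Y(t)\le C$. $\square$

*Proof of Theorem 2.* The first claim follows from Proposition 3.2. For the second, shift $t$ and $t'$ by a multiple of the period so that $|\omega(t'-t_0)|\le2\pi$. The vector to be estimated is then $r(t)-U_\omega(t,t')r(t')$, up to a phase. $\square$

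*Proof of Theorem 1(i).* After normalisation, the initial state in Proposition 4.2 has overlap at least $3/5$ with $\varphi$. Therefore
$$\tau(\omega)\ge|\omega|^{-1}(|\omega|/BR_{2n})^{\kappa_1n}\qquad\text{for }|\omega|\ge\max\{8BR_{2n},C/\eta\}.\tag{4.2}$$
Applied with one fixed $n\ge3/\kappa_1$, this gives $\tau(\omega)\ge|\omega|$ for $|\omega|\ge C$, which settles $l=1$. Multiplying this bound by (4.2) gives $\tau(\omega)^2\ge(|\omega|/BR_{2n})^{\kappa_1n}$. For $l\ge2$, take $n=\lfloor l/2\rfloor\ge l/3$ and $\kappa=\kappa_1/6$. $\square$

## 5 From long-time stability to the coefficients

We now let $\omega=x+iy$ be complex, with $|\omega|\ge1$, and put $\hat y=\min\{|y|,1\}$. Let
$$K_\omega=\omega D+A\quad\text{on}\quad\mathcal Y=H^1(\mathbb T;\mathcal H)\cap L^2(\mathbb T;\mathcal D(H_0)).$$
Then $\langle f,K_\omega h\rangle=\langle K_{\bar\omega}f,h\rangle$ on $\mathcal Y$. Let $\Pi$ be the projection onto the orthogonal complement $\varphi^\perp$ of $\varphi$ in $\mathcal K$. We use the mutually dual norms $\|f\|_\pm=\|(1+\Lambda^2/|\omega|)^{\pm1/2}f\|$. They satisfy
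$$\|f\|_-\le\|f\|,\qquad\|f\|_-\le|\omega|^{1/2}\|\Lambda^{-1}f\|,\qquad\|\Lambda^{-2}f\|\le\sqrt2\,\|f\|_-.\tag{5.1}$$

### 5.1 Estimates at complex frequency

The first estimate below says that an approximate mode of low energy is nearly parallel to $\varphi$. The second expresses the dissipation caused by $y\ne0$.

**Lemma 5.1.** *There is $C_1$ such that, for $|z|\le\gamma/2$ and $\Phi\in\mathcal Y$,*
$$\|\Pi\Phi\|\le C_1\big(|\omega|^{-1/2}\|\Lambda\Phi\|+\|\Pi(K_\omega-z)\Phi\|_-\big).\tag{5.2}$$
*If $y\neq0$, then also*
$$\frac{\|\Lambda\Phi\|^2}{|\omega|}\le\frac2{|y|}|\langle\Phi,(K_\omega-z)\Phi\rangle|+\Big(\frac{C_1}{|\omega|}+\frac{2|\operatorname{Im}z|}{|y|}\Big)\|\Phi\|^2.\tag{5.3}$$

*Proof.* Put $f=\Pi(K_\omega-z)\Phi$. Pair the equation $Qf=\omega D\Phi+Q(A-z)\Phi$ with $D^{-1}Q\Phi$. By (3.2),
$$|\omega|\|Q\Phi\|^2\le C\|\Lambda\Phi\|^2+\|Q\Phi\|_+\|f\|_-\le C\|\Lambda\Phi\|^2+\|f\|_-^2.$$
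Since $W$ has mean zero, $\Pi P\Phi=S_z(Pf-PWQ\Phi)$. By (3.1) and (5.1), its norm is at most $C(\|f\|_-+\|Q\Phi\|)$. This proves (5.2).

For (5.3), multiply $\langle\Phi,(K_\omega-z)\Phi\rangle$ by $\bar\omega$ and take imaginary parts. The term containing $D$ drops out, leaving
$$-y\langle\Phi,A\Phi\rangle=\operatorname{Im}\big(\bar\omega\langle\Phi,(K_\omega-z)\Phi\rangle\big)+(x\operatorname{Im}z-y\operatorname{Re}z)\|\Phi\|^2.$$
Now apply (3.2). $\square$

Fix $0<c_0\le\gamma/4$ and $r_0\ge1$ such that
$$(1+2C_1^2)(C_1/r_0+2c_0)\le1/8,\tag{5.4}$$
and let $\mathcal B_\omega=\{z:|z|<\gamma/2,\ |\operatorname{Im}z|<c_0|y|\}$.

**Lemma 5.2.** *For $y\neq0$, $|\omega|>r_0$ and $z\in\mathcal B_\omega$, the map $\Pi(K_\omega-z):\mathcal Y\cap\varphi^\perp\to\varphi^\perp$ is invertible. Its inverse $G(\omega,z)$ is holomorphic in $(\omega,z)$, and*
$$\|G(\omega,z)f\|_+\le C\hat y^{-1}\|f\|_-.\tag{5.5}$$

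*Proof.* Let $u\in\mathcal Y\cap\varphi^\perp$ and $f=\Pi(K_\omega-z)u$, so that $\langle u,(K_\omega-z)u\rangle=\langle u,f\rangle$. Combining (5.2)–(5.4),
$$\|u\|_+^2\le C|y|^{-1}\|u\|_+\|f\|_-+\tfrac18\|u\|^2+2C_1^2\|f\|_-^2.$$
Hence $\|u\|_+\le C\hat y^{-1}\|f\|_-$. The same constants work when $W$ is replaced by $gW$, $0\le g\le1$.

Since $\omega$ is not real, $|\omega k+\lambda|\ge c_\omega(|k|+|\lambda|)$ for real $k,\lambda$. Thus $\omega D+H_0$ is normal on $\mathcal Y$, and its graph norm is equivalent to the norm of $\mathcal Y$. It commutes with $\Pi$, and $W$ is infinitesimally bounded relative to it. The estimate above therefore implies $\|u\|_{\mathcal Y}\le C_\omega\|f\|$, uniformly in $g$.

At $g=0$ the operator is normal and bounded below, hence invertible. The method of continuity gives invertibility at $g=1$. The inverse is holomorphic because the operator is affine in $(\omega,z)$. $\square$

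### 5.2 The complex quasi-energy

Put $u(\omega,z)=-G(\omega,z)w$ and $F(\omega,z)=-z+\langle w,u(\omega,z)\rangle$. Then
$$(K_\omega-z)(\varphi+u(\omega,z))=F(\omega,z)\varphi.\tag{5.6}$$
Since $G(\omega,z)^*=G(\bar\omega,\bar z)$, we have $F(\bar\omega,\bar z)=\overline{F(\omega,z)}$. Let $\Omega$ be the set of non-real $\omega$ with $|\omega|>r_0$ for which $F(\omega,\cdot)$ has a zero in $\mathcal B_\omega$.

**Lemma 5.3.** *The set $\Omega$ is open. For $\omega\in\Omega$, the zero is unique and depends holomorphically on $\omega$. Denoting it by $\mathcal E(\omega)$, we have, for each fixed $n$,*
$$|\operatorname{Im}\mathcal E(\omega)|\le c_0|y|,\qquad\mathcal E(\omega)=E^{(n)}+O(|\omega|^{-n})\quad\text{as }\omega\to\infty\text{ in }\Omega.$$
*In particular, $|\mathcal E(\omega)|\le\min\{1,C/|\omega|\}$.*

*Proof.* At a zero $z$, apply (5.2)–(5.4) to the eigenvector $\varphi+u(\omega,z)$. This gives $\|u\|^2\le(1+\|u\|^2)/16$, so $\|u(\omega,z)\|\le1/2$. Likewise $\|u(\bar\omega,\bar z)\|\le1/2$. The resolvent identity reads
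$$F(\omega,z)-F(\omega,z')=-(z-z')\big(1+\langle u(\bar\omega,\bar z),u(\omega,z')\rangle\big).$$
So the zero is unique and simple, and the implicit function theorem gives openness and holomorphy.

Let $\widetilde\Phi=\varphi+u(\bar\omega,\overline{\mathcal E(\omega)})$. By (5.6),
$$(\mathcal E(\omega)-E^{(n)})\langle\widetilde\Phi,\Phi^{(n)}\rangle=\langle\widetilde\Phi,\rho_n\rangle.$$
Here $\langle\widetilde\Phi,\Phi^{(n)}\rangle\to1$, and $\|\rho_n\|=O(|\omega|^{-n})$ by (3.6). $\square$

**Lemma 5.4.** *There is $\delta>0$ with the following property. Let $y\neq0$, $|\omega|>r_0$ and $z_*\in[-\gamma/4,\gamma/4]$. Suppose that for each $\omega'\in\{\omega,\bar\omega\}$ there is $v\in\mathcal Y\cap\varphi^\perp$ with*
$$\|v\|_+\le\delta,\qquad\|(K_{\omega'}-z_*)(\varphi+v)\|_-\le\delta\hat y.$$
*Then $\omega\in\Omega$.*

*Proof.* The disc $|z-z_*|\le c_0\hat y/2$ lies in $\mathcal B_\omega$. For $z$ in this disc, take the vector $v$ belonging to $\omega$ and set $\rho_z=(K_\omega-z)(\varphi+v)$. Then $\|\Pi\rho_z\|_-\le2\delta\hat y$, and $u(\omega,z)=v-G(\omega,z)\Pi\rho_z$. By (5.5), $\|u(\omega,z)\|_+\le C\delta$. The same argument gives $\|\tilde u\|_+\le C\delta$ for $\tilde u=u(\bar\omega,\bar z)$.

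By (5.6) at $(\bar\omega,\bar z)$,
$$F(\omega,z)=\langle\varphi+\tilde u,\rho_z\rangle=z_*-z+\langle\varphi,\rho_{z_*}\rangle+\langle\tilde u,\Pi\rho_z\rangle.$$
The last two terms are bounded by $C\delta\hat y$. For small $\delta$, Rouché's theorem gives a zero in the disc. $\square$

### 5.3 Approximate modes from cold trajectories

**Lemma 5.5.** *Let $x$ be real, let $|x|$ and $\tau$ be sufficiently large, and suppose $\tau<\tau(x)$. Then there are $z_*\in[-\gamma/4,\gamma/4]$ and a unit vector $\Phi\in\mathcal Y$ with*
$$\|\Lambda\Phi\|^2\le32\eta|x|,\qquad\|(K_x-z_*)\Phi\|\le23/\tau.$$

*Proof.* Put $T=2\pi/|x|$ and $I=[-|x|/2,|x|/2]$. For a continuous, compactly supported $f:\mathbb R\to\mathcal H$ and $z\in I$, define
$$f_z(\theta)=\frac{\sqrt{2\pi}}{|x|}\sum_{t:\ xt\equiv\theta\ ({\rm mod}\ 2\pi)}e^{izt}f(t).$$
Parseval's identity gives $\int_I\langle f_z,h_z\rangle\,dz=\int_{\mathbb R}\langle f(t),h(t)\rangle\,dt$. Translation by $T$ becomes multiplication by $e^{-izT}$.

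Take $t_0$ and $\psi$ as in Definition 2.2. Choose a real $\chi\in C_c^\infty(t_0,t_0+\tau)$ with $\|\chi\|_2=1$ and $\|\chi'\|_2\le4/\tau$. Put
$$\psi(t)=U_x(t,t_0)\psi,\qquad\xi(t)=U_x(t,t_0)\varphi,\qquad\Psi_z=(\chi\psi)_z,\qquad\Xi_z=(\chi\xi)_z.$$
Then $\Psi_z\in\mathcal Y$ and $(K_x-z)\Psi_z=(-i\chi'\psi)_z$. Hence
$$\int_I\Big(\frac{\|\Lambda\Psi_z\|^2}{\eta|x|}+\frac{\tau^2}{16}\|(K_x-z)\Psi_z\|^2\Big)dz\le2.\tag{5.7}$$

We next show that $\Psi_z$ has substantial weight near $z=0$. We have
$$\xi(t_0+T)-\varphi=-i\int_{t_0}^{t_0+T}U_x(t_0+T,t)\,w(xt)\,dt.$$
Since $w$ is bounded in $\mathcal D(H_0)$, removing the propagator changes the integrand by at most $CT$. As $w$ has mean zero, $\|\xi(t_0+T)-\varphi\|\le CT^2$. By periodicity, $\|\xi(t+T)-\xi(t)\|\le CT^2$ for all $t$.

Translation by $T$ thus changes $\chi\xi$ by at most $4T/\tau+CT^2$ in $L^2$. Since $|e^{-izT}-1|\ge2|z|T/\pi$ on $I$,
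$$\int_Iz^2\|\Xi_z\|^2dz\le C(\tau^{-2}+x^{-2}).$$
For large $\tau$ and $|x|$, it follows that $\int_{|z|>\gamma/4}\|\Xi_z\|^2dz\le1/16$.

By unitarity, $|\int_I\langle\Xi_z,\Psi_z\rangle dz|=|\langle\varphi,\psi\rangle|\ge1/2$. Both $\|\Xi_z\|^2$ and $\|\Psi_z\|^2$ have integral $1$, so the Cauchy–Schwarz inequality gives
$$\int_{|z|\le\gamma/4}\|\Psi_z\|^2dz\ge1/16.$$
Comparing with (5.7), there is $|z_*|\le\gamma/4$ at which $\Psi_{z_*}\ne0$ and the integrand in (5.7) is at most $32\|\Psi_{z_*}\|^2$. Normalise this vector. $\square$

**Proposition 5.6.** *There are $\eta_0,r_1,C_2>0$ such that, for $\eta\le\eta_0$,*
$$\Omega\supseteq\{|\omega|\ge r_1,\ |y|\ge1\}\cup\{|x|\ge r_1,\ 0<|y|\le1,\ |y|\,\tau(x)>C_2\}.$$

*Proof.* For the first set, apply Lemma 5.4 with $z_*=0$ and $v=\Phi_1/\omega'$. The residual is $A\Phi_1/\omega'$.

For the second set, apply Lemma 5.5 with $\tau=C_2/|y|\ge C_2$. By (5.2), $\|\Pi\Phi\|\le C(\sqrt\eta+1/\tau)\le1/2$ when $\eta_0$ is small and $C_2$ is large. We may thus rescale $\Phi$ to the form $\varphi+v$ with $v\perp\varphi$, at the cost of a bounded factor. Then
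$$\|v\|_+\le C(\sqrt\eta+1/\tau).$$
The constants here are independent of $\eta$ and $C_2$, and the norms $\|\cdot\|_\pm$ at $x$ and at $x\pm iy$ are comparable.

From $xD\Phi=(K_x-z_*)\Phi-(A-z_*)\Phi$, together with (3.2) and (5.1), we get
$$\|D\Phi\|_-\le C|x|^{-1}\big(1/\tau+|x|^{1/2}\|\Lambda\Phi\|\big)\le C(\sqrt\eta+1/\tau).$$
Since $K_{x\pm iy}=K_x\pm iyD$,
$$\|(K_{x\pm iy}-z_*)\Phi\|_-\le C|y|(\sqrt\eta+1/C_2).$$
Lemma 5.4 applies for small $\eta_0$ and large $C_2$. $\square$

### 5.4 The dispersion relation

**Proposition 5.7.** *There is $C_3$ with the following property. If $l\ge1$, $\varrho\ge1$, and $\tau(x)\ge(|x|/\varrho)^{l+1}$ for all real $|x|\ge\varrho$, then $R_l\le C_3\varrho$.*

*Proof.* The hypothesis for $l$ implies the hypothesis for each smaller index, so it suffices to prove $|E_l|\le(C\varrho)^l$. Fix $C_4>\max\{r_1,C_2,2\}$ and put
$$X=C_4\varrho,\qquad h(x)=(X/|x|)^{l+1}.$$
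For $|x|\ge X$ we have $h(x)\le1$ and $h(x)\tau(x)>C_2$. By Proposition 5.6, $\Omega$ contains the closed region
$$\{|x|\ge X,\ y\ge h(x)\}\cup\{|x|\le X,\ y\ge X\}.$$
Let $\Gamma$ be its positively oriented boundary. It consists of the graph of $h$ and three segments of total length at most $4X$. Write $dm=\mathcal E(\zeta)\,d\zeta$ on $\Gamma$.

Let $\omega=iY$ with $Y\ge2X$. Since $|\mathcal E(\zeta)|\le C/|\zeta|$, Cauchy's formula gives
$$\int_\Gamma\frac{dm}{\zeta-\omega}=2\pi i\,\mathcal E(\omega),\qquad\int_\Gamma\frac{dm}{\zeta-\bar\omega}=0.$$
Subtract the complex conjugate of the second equation from the first, and expand in $1/\omega$:
$$\mathcal E(\omega)=-\frac1\pi\sum_{k=1}^l\omega^{-k}\int_\Gamma\operatorname{Im}(\zeta^{k-1}dm)+\frac{\omega^{-l}}{2\pi i}\int_\Gamma\Big(\frac{\zeta^l\,dm}{\zeta-\omega}-\frac{\bar\zeta^l\,d\bar m}{\bar\zeta-\omega}\Big).\tag{5.8}$$

We check that these integrals converge. On the graph, $\zeta=x+ih(x)$ and $|h'|\le(l+1)h\le l+1$. Also $|\zeta|\le2|x|$, $|\mathcal E|\le1$ and $|\operatorname{Im}\mathcal E|\le c_0h$. Each factor in $\zeta^k\mathcal E(\zeta)(1+ih')$ is therefore close to real, and
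$$|\operatorname{Im}(\zeta^k\,dm)|\le C^l|x|^kh(x)\,dx\qquad(0\le k\le l).\tag{5.9}$$
This is integrable for $k\le l-1$.

The last integrand in (5.8) equals
$$\frac{2i\operatorname{Im}(\zeta^l\,dm)}{\zeta-\omega}-\frac{2ih\,\bar\zeta^l\,d\bar m}{(\zeta-\omega)(\bar\zeta-\omega)}$$
on the graph. There it is bounded by $C_{l,X}\,|x|^{-1}(|x|+Y)^{-1}dx$. The last integral in (5.8) thus tends to zero as $Y\to\infty$.

By Lemma 5.3 and the uniqueness of asymptotic expansions, we obtain the dispersion relation
$$E_l=-\frac1\pi\operatorname{}\int_\Gamma\operatorname{Im}\big(\zeta^{l-1}\mathcal E(\zeta)\,d\zeta\big).$$
The three segments contribute at most $4X(2X)^{l-1}$. By (5.9), the graph contributes at most $2C^l\int_X^\infty x^{l-1}h\,dx=2C^lX^l$. $\square$

*Proof of Theorem 1(ii).* If $R_l\ge2C_3$, the conclusion of Proposition 5.7 fails for $\varrho=R_l/2C_3$. Hence its hypothesis fails at some frequency. $\square$

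## 6 Convergence, Gevrey order and coupling

### 6.1 Proof of Theorem 3

(i) If $R_l$ is bounded, let $l\to\infty$ in Theorem 1(i) to get $\tau(\omega)=\infty$ for large $|\omega|$. Conversely, if $\tau(\omega)=\infty$ for $|\omega|\ge\varrho\geq1$, then Proposition 5.7 gives $R_l\le C_3\varrho$ for all $l$.

In the convergent case, Proposition 3.2 shows that, for large $|\omega|$, the mode series converges uniformly in $\mathcal H$ and also in $L^2(\mathbb T;\mathcal D(\Lambda))$. Letting $n\to\infty$ in Theorem 2 gives the exact solution. It lies in $\mathcal D(\Lambda)$ at some time, and its energy is bounded by Lemma 4.1 and periodicity.

(ii) Suppose $R_l\le L'l^s$ for large $l$. Take $l=\lfloor(|\omega|/eCL')^{1/s}\rfloor$ in Theorem 1(i). This gives $\log\tau(\omega)\ge\kappa l$, and hence the lower bound.

Conversely, suppose $\log\tau(\omega)\ge c|\omega|^{1/s}$ for large $|\omega|$. Apply $e^u\ge(u/m)^m$ with $m=s(l+1)$. For large $l$, this verifies the hypothesis of Proposition 5.7 with $\varrho=(s(l+1)/c)^s$. Thus $L\le C_3(s/c)^s$, which is the upper bound.

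(iii) For the first claim, optimise Theorem 1(i) over $l$. Indices with $CR_l>|\omega|$ do not affect the infimum once $|\omega|\ge CR_1$. If $R_l\to\infty$, the frequencies in Theorem 1(ii) tend to infinity in modulus, and they satisfy
$$\tau(\omega)\le(C|\omega|/R_l)^{2l}\le\mu(C\omega)^{-2}.\qquad\square$$

### 6.2 Proof of Theorem 4

We use polynomial dependence on a parameter, as Pérez-Marco did for Birkhoff normal forms [21]. By induction in (3.4), $\Phi_n$ and $E_n$ are polynomials in $g$ of degree at most $2n$, and $Q\Phi_n$ has degree at most $2n-1$.

**Lemma 6.1.** *Let $Z\subset\mathbb R$ be bounded and of positive measure, and put $r_n=\sup_{g\in Z}R_{2n}(g)$. Then every coefficient of the polynomial $g\mapsto\Phi_n(g)$ has norm at most $(C_Zr_n)^n$.*

*Proof.* Proposition 3.2 gives $\|\Phi_n(g)\|\le(Br_n)^n$ on $Z$. The Remez inequality [4, Sec. 5.1] bounds a polynomial of degree $d$ on an interval $I\supseteq Z$ by $(4|I|/|Z|)^d$ times its supremum on $Z$. Its coefficients are at most $C_I^d$ times its supremum on $I$. Apply these facts to the real and imaginary parts of $\langle f,\Phi_n(g)\rangle$, for unit vectors $f$. $\square$

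Both $E_n$ and $P\Phi_n$, $n\ge1$, are $O(g^2)$. By (3.4), the coefficient of $g$ in $\Phi_n$ is therefore $(-1)^nD^{-n}H_0^{n-1}w$. Its $k$th Fourier coefficient has norm $|k|^{-n}\|H_0^{n-1}w_k\|$.

If $R_l(g)=O(l^s)$ on a set of positive measure, this holds uniformly on a bounded subset $Z$ of positive measure. Lemma 6.1 then gives $\ell<\infty$. If $R_l(g)=o(l^s)$ on a set of positive measure, Egorov's theorem and the same argument give $\ell=0$. The last assertion of Theorem 4 is the case $s=0$, combined with Theorem 3(i). $\square$

## 7 Examples

In each example $\varphi$ is the ground state, and a constant is subtracted so that its energy is zero. By Theorem 3, each divergence statement implies heating at arbitrarily high frequencies.

### 7.1 Localised drives

Let $H_0=-\Delta+V$ on $\mathbb R^d$, $d\le3$, where $V$ is smooth and bounded with all its derivatives. Assume that $H_0$ has an isolated ground state. Let $W(\theta,x)$ be a real trigonometric polynomial in $\theta$ of degree $m$, with mean zero and coefficients in $C_c^\infty(\mathbb R^d)$. Properties A.1–A.3 hold with $\alpha=0$.

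**Proposition 7.1.** *The quasi-energy series diverges for every such $W\neq0$.*

*Proof.* Suppose that it converges. By Proposition 3.2, there is $r>0$ such that $\|\Lambda\Phi_n\|,|E_n|\le(2r)^{-n}$ for all $n\ge1$. For $|\varepsilon|=r$, put $u=Q\Phi(\varepsilon)$ and $v=P\Phi(\varepsilon)$. They satisfy
$$\Delta u=\varepsilon^{-1}Du+(V-E)u+QWu+Wv,\qquad(H_0-E)v=-PWu.$$
Thus $v$ is bounded in $H^2\subset L^\infty$, uniformly in $\varepsilon$. By (3.4), each $Q\Phi_n$ is supported in the spatial support $Z$ of $W$ and has degree at most $mn$ in $\theta$.

Fix $x_0\notin Z$, and let $\|f\|_t=\|e^{t|x-x_0|^2}f\|$. We use the standard Carleman estimate
$$\|\Delta f\|_t\ge ct^{3/2}\|f\|_t\qquad(f\in H^2,\ \operatorname{supp}f\subseteq Z).$$
It holds because the symmetric and antisymmetric parts of the conjugated Laplacian have commutator $-8t\Delta+32t^3|x-x_0|^2$.

Let $Q_t$ project onto the harmonics $0<|k|\le t^{5/4}$. For large $t$, the equation for $u$ and the degree bound give
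$$ct^{3/2}\|Q_tu\|_t\le Ct^{5/4}\|u\|_t+C\|W\|_t,\qquad\|(1-Q_t)u\|_t\le Ce^{Ct}2^{-t^{5/4}/m}.$$
Hence $\|u\|_t\le Ct^{-3/2}\|W\|_t+o(1)$ as $t\to\infty$, uniformly on $|\varepsilon|=r$. By Cauchy's estimate, the Taylor coefficient $Q\Phi_1=-D^{-1}W\varphi$ obeys a bound of the same form. But $\varphi$ is continuous and positive, so $\|Q\Phi_1\|_t\ge c\|W\|_t$. Since $\|W\|_t\ge\|W\|_0>0$, this is a contradiction. $\square$

### 7.2 Quartic and Kerr oscillators

Let $H_0=-\partial_x^2+x^2+\beta x^4$ with $\beta>0$, and let $W=gx\cos\theta$. This is the oscillator of [10], with a sinusoidal drive. Here $\mathcal C^\infty(H_0)$ is the Schwartz space, and $\alpha=1/4$.

By the Liouville–Green asymptotics [19, Ch. 6], the quotient of any eigenfunction by $\varphi$ has a finite limit as $x\to+\infty$. So $x\varphi$ is not a finite combination of eigenfunctions. By Theorem 4, *the series diverges for every $\beta>0$ and almost every $g$*. At $\beta=0$, by contrast, it converges to $g^2/(2(\omega^2-4))$.

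Next let $H_0=\nu N+N^2$, where $N=a^*a$ and $\nu\ge0$, and let $W=g(a+a^*)\cos\theta$. Again $\alpha=1/4$. Now $W\varphi$ is proportional to a single eigenvector, so the golden rule predicts no heating at high frequency. Nevertheless, *the series diverges for almost every $g$*.

Indeed, each factor of $g$ changes the harmonic and the photon number by one. The component $c_m$ of $\Phi$ along $e^{im\theta}|m\rangle$ therefore begins at order $g^m$. At that order it satisfies $m(\omega+\nu+m)c_m=-\frac g2\sqrt m\,c_{m-1}$, so
$$c_m=\frac{(-g/2)^m}{\sqrt{m!}}\prod_{j=1}^m\frac{\varepsilon}{1+(\nu+j)\varepsilon}+O(g^{m+1}).$$
For $n\ge m$, the coefficient of $g^m\varepsilon^n$ has modulus at least $2^{-m}(m!)^{-1/2}m^{n-m}$. If the series converged on a set of positive measure, Lemma 6.1 would bound this by $C^n$, with $C$ independent of $m$. This fails for $m>C$ as $n\to\infty$.

### 7.3 The heating exponent on the torus

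Let $H_0=-\Delta+V$ on $\mathbb T^d$, with $V$ real analytic, and let $W=gf(x)\cos\theta$, with $f$ real and smooth. For $\sigma\ge1$, the Gevrey class $G^\sigma$ consists of the functions with $|\hat f(\xi)|\le Ce^{-c|\xi|^{1/\sigma}}$ for some $C,c>0$.

**Proposition 7.2.** *If $f\in G^\sigma$, then for every $g$ there is $c>0$ such that $\tau(\omega)\ge\exp(c|\omega|^{1/(2\sigma)})$ for all large $|\omega|$. If $f\notin G^\sigma$, then for almost every $g$ there is no such $c$.*

*Proof.* Let $f\in G^\sigma$, and define $|u|_\mu=\|e^{\mu|\xi|^{1/\sigma}}\hat u\|$ for $0\le\mu\le\mu_0$, with $\mu_0$ small. Since $|\xi|^{1/\sigma}$ is subadditive, multiplication by $V$ and by $f$ is uniformly bounded in these norms. We also have
$$|u|_\mu\le C(|H_0u|_\mu+\|u\|).$$
To see this, divide $|\xi|^2\hat u=\widehat{H_0u}-\widehat{Vu}$ by $|\xi|^2$ at large $|\xi|$ and absorb the last term. The absorption is justified by first capping the weight at a constant. It follows that $|\varphi|_{\mu_0}<\infty$ and that $S_0$ is uniformly bounded in these norms.

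Fix $n$ and put $m_j=|\Phi_j|_{\mu_0(1-j/n)}$ for $j\le n$. We have $|\Delta u|_{\mu-\mu_0/n}\le Cn^{2\sigma}|u|_\mu$ and $|E_j|\le Cm_j$. So (3.4) gives $m_1\le C$ and, for $1\le j<n$,
$$m_{j+1}\le Cn^{2\sigma}m_j+C\sum_{k=1}^{j-1}m_km_{j-k}+C\sum_{k=1}^jm_km_{j+1-k}.$$
Using $\sum_{k=1}^jk^{-2}(j+1-k)^{-2}\le C(j+1)^{-2}$, induction gives $m_j\le c_1(C'n^{2\sigma})^j/j^2$, with $c_1$ small and then $C'$ large, both independent of $n$. Hence $R_n=O(n^{2\sigma})$, and Theorem 3(ii) applies.

If $f\notin G^\sigma$, then $f\varphi\notin G^\sigma$, because $\varphi$ is analytic and positive. The theorem on elliptic iterates [14, Ch. 8] states that a smooth $u$ with $\|H_0^nu\|^{1/n}=O(n^{2\sigma})$ belongs to $G^\sigma$. So $\ell=\infty$ in Theorem 4, with $s=2\sigma$ and $k=1$. Theorem 3(ii) completes the proof. $\square$

For a concrete case, take $d=1$, $V=0$ and $f(x)=(2-\cos x)^{-1}$. The Fourier coefficients of $f$ decay exactly geometrically, so $\|H_0^nf\|^{1/n}\ge cn^2$. Proposition 7.2, Theorem 4 and Theorem 3(ii) give, for almost every coupling $g$,
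$$0<\liminf_{\omega\to\infty}\frac{\log\tau(\omega)}{\sqrt\omega}<\infty.$$
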